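\documentclass{amsart}
\usepackage{amsmath, amssymb}

\def\O{\mathcal O}
\def\P{\mathbb P}
\def\C{\mathbb C}
\def\lra{\longrightarrow}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent\emph{Proof:} }

\begin{document}

\title{maximal subsheaves of general bundles on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a vector bundle of rank $r$ and degree $d$ on a polarized
variety. For $0<s<r$ let $d_s(V)$ be the largest degree of a subsheaf
of rank $s$. The Segre invariants
\[
S_s(V)=sd-r\,d_s(V)
\]
measure how far $V$ is from being unstable, and they stratify the
moduli space. The first problem about this stratification is to find
their values on the open stratum. Equivalently, one asks for the best
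degree of a subsheaf of rank $s$ that can be guaranteed in every
semistable bundle with given Chern classes.

On a curve of genus $g\ge 2$ the answer is classical. Following work of
Lange \cite{lange} and of Mukai and Sakai \cite{ms}, Hirschowitz
\cite{hirschowitz} showed that for general $V$ the number $S_s(V)$ is
the least integer congruent to $sd$ modulo $r$ which is at least
$s(r-s)(g-1)$. The other strata were described by Russo and Teixidor
i Bigas \cite{rt}.

On $\P^2$ the case $s=1$, and by duality the case $s=r-1$, follows
from the theorem of G\"ottsche and Hirschowitz \cite{gh} on the
cohomology of a general bundle. The stratification for $s=1$ was
studied in rank two in \cite{rtz}, and recently in all ranks by Goller
and Lin \cite{gl}, who also give a bound for the general Segre
invariants with $s$ arbitrary. To our knowledge, their values for
$2\le s\le r-2$ were not known. There are two difficulties which do not
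occur on curves. Families of subsheaves can be larger than expected,
so that a parameter count excludes nothing. In the other direction,
a nonnegative expected dimension does not guarantee that a subsheaf
exists.

In this paper we determine the general Segre invariants on $\P^2$ for
all ranks, all Chern classes and all $s$.

In section 3 we prove that a saturated subsheaf $E$ of maximal degree
in a general semistable bundle $V$ satisfies
\[
\Ext^1(E,V/E)=\Ext^2(E,V/E)=0.
\]
Thus the maximal subsheaves form smooth schemes of the expected
dimension. The main step is to show that $E$ and $V/E$ cannot be very
unstable.

In section 4 we define \emph{admissible} decompositions $v=e+f$ of the
class $v$ of $V$. The definition is numerical. It consists of the
inequality $\chi(e,f)\ge 0$ together with corrections due to
exceptional bundles, which come from the work of Dr\'ezet
\cite{drezet-prior} and of Coskun, Huizenga and Kopper \cite{chk}.
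The results of \cite{chk} apply after a class has been replaced by a
multiple. In sections 5 and 6 we avoid this multiple by passing to
Beilinson monads and adapting an argument of Schofield
\cite{schofield}.

The main theorem is (7.1). It says that \emph{for general $V$ and
$s\le r/2$ the number $d_s(V)$ is the largest degree of $e$ in an
admissible decomposition $v=e+f$ with $e$ of rank $s$}. The case
$s>r/2$ follows by duality. At (7.2) we obtain the estimate
\[
\rho\ \le\ \frac{S_s(V)}{r\,\min(s,r-s)}\ <\ \rho+2,
\qquad
\rho=\max\Big(0,\ \frac{\sqrt{1+8\Delta}-3}{2}\Big),
\]
where $\Delta$ is the discriminant. So on the plane the factor
$s(r-s)$ of Hirschowitz's formula is replaced by $r\min(s,r-s)$.

The table below shows the outcome for $r=6$, $c_1=0$, $c_2=20$,
see (7.3).

\medskip
\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$s$ & $d_s(V)$ & a class $e$ giving the maximum & $\chi(e,f)$ \\
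\hline
1 & $-2$ & $\O(-2)$ & 15 \\
2 & $-3$ & $T_{\P^2}(-3)$ & 7 \\
3 & $-4$ & slope $-4/3$, discriminant $5/9$ & 1 \\
\hline
\end{tabular}
\end{center}
\medskip

Our arguments concern the open stratum. We do not describe the
smaller strata for $s\ge 2$.


\section{Prioritary Sheaves and Their Classes}

We work on $\P^2$ over $\C$. \emph{Semistable} will mean
slope-semistable, while \emph{stable} will be used in the sense of
Gieseker. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme slopes
in the Harder--Narasimhan filtration of a torsion-free sheaf, and we
call their difference the \emph{width} of the sheaf.

A class $e\in K(\P^2)$ of positive rank $r(e)$ and degree $d(e)$ has
slope $\mu(e)=d(e)/r(e)$ and discriminant
$\Delta(e)=\mu(e)^2/2-\operatorname{ch}_2(e)/r(e)$. Semistable sheaves
satisfy Bogomolov's inequality $\Delta\ge 0$. With
$P(z)=(z+1)(z+2)/2$, the Riemann--Roch formula reads
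\[
\tag{2.1}
\chi(e,f)=r(e)\,r(f)\big(P(\mu(f)-\mu(e))-\Delta(e)-\Delta(f)\big).
\]
Let $x$ be the class of the structure sheaf of a point. A class $w$ of
positive rank and slope $\mu$ can be written uniquely as $w=[D]-cx$,
where $D$ is a direct sum of copies of $\O(\lfloor\mu\rfloor)$ and
$\O(\lceil\mu\rceil)$. We call $w$ \emph{prioritary} if $c\ge 0$.

A torsion-free sheaf $W$ is \emph{prioritary} if $\Hom(W,W(-2))=0$.
This implies $\Ext^2(W,W)=0$. Sheaves of width less than $2$ are
prioritary. The following is due to Hirschowitz and Laszlo
\cite{hirschowitz-laszlo}.

\head{(2.2) Theorem:} \emph{The stack of prioritary sheaves of class
$w$ is nonempty precisely if $w$ is prioritary. It is then smooth and
irreducible. If $r(w)\ge 2$, its general member is locally free.}

\medskip
A \emph{general} sheaf of class $w$ will mean a general member of this
stack. It is semistable as soon as one sheaf of class $w$ is. The dual
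of a general bundle is general.

\head{(2.3) Lemma:} \emph{Let $W$ be a general sheaf of prioritary
class $w$ and slope $\mu$.
\begin{enumerate}
\item[(i)] We have $\lfloor\mu\rfloor\le\mu_{\min}(W)$ and
$\mu_{\max}(W)\le\lceil\mu\rceil$.
\item[(ii)] If $\chi(w)\le 0$, then $H^0(W)=0$.
\item[(iii)] If $\mu\ge -1$, then $H^2(W(j))=0$ for $j\ge -1$. If,
moreover, $\chi(w)\ge 0$, then $H^1(W(j))=0$ for $j\ge 0$ and $W(1)$
is globally generated.
\end{enumerate}}

\pf Write $w=[D]-cx$ and let $W_0$ be the kernel of a general
surjection from $D$ onto the structure sheaf of $c$ general points.
This sheaf is prioritary and all assertions are open, so we check them
for $W_0$. Part (i) is clear. We have
$h^0(W_0)=\max(0,h^0(D)-c)$ and $H^2(W_0(j))=H^2(D(j))$. Moreover,
$h^0(D)$ equals $\chi(D)$ if $\mu\ge -1$ and is zero otherwise. This
gives (ii), the vanishing of $H^2$, and $H^1(W_0)=0$ in (iii). The rest
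follows from Castelnuovo--Mumford regularity. Q.e.d.

\head{(2.4) Remark:} If the general sheaf of class $w$ has a subsheaf
of class $e$, then so has every prioritary sheaf of class $w$. This
follows from (2.2) and the properness of relative quotient schemes.

\head{(2.5) Definition:} Let $V$ be torsion-free of rank $r$ and let
$0<s<r$. A subsheaf of rank $s$ is \emph{maximal} if it is saturated
and has degree $d_s(V)$. We write $d_s(v)$ and $S_s(v)$ for the
invariants of a general sheaf of class $v$.

\medskip
Assume that $V$ is locally free and that $E$ is saturated of rank $s$.
Then $E$ is locally free, and its annihilator
$E^{\perp}=(V/E)^*\subset V^*$ is saturated of rank $r-s$ and degree
$d(E)-d(V)$. The quotient $V^*/E^{\perp}$ has double dual $E^*$.
Thus $E$ is maximal precisely if $E^{\perp}$ is, and
\[
\tag{2.6}
d_s(V)=d(V)+d_{r-s}(V^*),\qquad S_s(V)=S_{r-s}(V^*).
\]


\section{Maximal Subsheaves of a General Bundle}

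From now on $v$ is the class of a semistable sheaf of rank $r\ge 2$,
slope $\mu$ and discriminant $\Delta$. We denote by $V$ a general sheaf
of class $v$; it is semistable and locally free. If $v=e+f$ with
$r(e)=s$, then $\chi(e,f)=\chi(e,v)-\chi(e,e)$, so (2.1) gives
\[
\tag{3.1}
\chi(e,f)=rs\Big(P(\mu-\mu(e))-\Delta
-\big(1-\tfrac{2s}{r}\big)\Delta(e)-\tfrac{s}{r}\Big).
\]
The number $\rho$ from the introduction is the least $z\ge 0$ with
$P(z)\ge\Delta$. We put
\[
n=\lceil\rho-\mu\rceil+1 .
\]
The sheaf $V(n-1)$ has nonnegative slope and Euler characteristic, so
$V(n)$ is globally generated by (2.3). In particular, maximal
subsheaves of $V$ have slope at least $-n$.

\head{(3.2) Lemma:} \emph{Let $E\subset V$ be a nonzero proper
saturated subsheaf with $\mu(E)\ge -n$, and put $F=V/E$.
\begin{enumerate}
\item[(i)] $\Ext^2(E,G)=0$ for every torsion-free $G$ with
$\mu_{\min}(G)\ge\mu$.
\item[(ii)] If $\Hom(E,V(-2))=0$ and $F$ is prioritary, then
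$\Ext^1(E,F)=0$.
\end{enumerate}}

\pf The group in (i) is a quotient of
$\Ext^2(V,G)=\Hom(G,V(-3))^*=0$.

For (ii) we take a family of semistable bundles of class $v$ over a
smooth variety $B$, with surjective Kodaira--Spencer maps. By
Grothendieck's lemma \cite[1.7.9]{hl} the subsheaves under
consideration have finitely many classes. Let $Q\to B$ be the union of
the corresponding relative quotient schemes. We divide $Q_{red}$ into
finitely many smooth locally closed subvarieties. By generic
smoothness, each of them is smooth or empty over a dense open subset
of $B$. Over this subset the tangent map of $Q\to B$ is surjective at
every point.

It follows that, $V$ being general, $E$ extends along every first
order deformation of $V$. The obstruction to such an extension is
given by the composite map
\[
\Ext^1(V,V)\lra\Ext^1(V,F)\lra\Ext^1(E,F),
\]
see \cite{dlp} or \cite[2.2.7]{hl}. So this map is zero. Its first
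arrow is surjective because $\Ext^2(V,E)=\Hom(E,V(-3))^*=0$. Its second
arrow is surjective because $\Ext^2(F,F)=0$. Q.e.d.

\head{(3.3) Lemma:} \emph{If $E\subset V$ is maximal and $j\ge 1$,
then every morphism $\psi:E\to V(-j)$ has image in $E(-j)$. In
particular, if $E$ is also prioritary, then $\Hom(E,V(-2))=0$.}

\pf Let $s$ be the rank of $E$ and let $\iota$ be its inclusion. With
an indeterminate $u$ we expand
\[
\Lambda^s(\iota+u\psi)=\sum_m u^m\omega_m,\qquad
\omega_m:(\det E)(jm)\lra\Lambda^sV .
\]
Assume that $\psi$ is nonzero modulo $E(-j)$. Then $\omega_1\neq 0$,
so the last nonzero coefficient $\omega_m$ has $m\ge 1$. At the generic
point of $\P^2$ the above polynomial satisfies the Pl\"ucker equations,
hence so does its leading coefficient. Thus $\omega_m$ defines a
saturated subsheaf $E'\subset V$ of rank $s$. Outside a finite set
$E'$ is a subbundle, so $\omega_m$ factors through $\det E'$. We get
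$d(E')\ge d(E)+jm$, a contradiction. Q.e.d.

\head{(3.4) Claim:} \emph{If $E\subset V$ is maximal and prioritary,
then $F=V/E$ has width less than $2$, and $\Ext^i(E,F)=0$ for $i=1,2$.}

\pf Put $m=\mu_{\min}(F)$, so that $m\ge\mu$. Assume that the width is
at least $2$. Let $F_1\subset F$ be the term of the Harder--Narasimhan
filtration formed by the factors of slope at least $m+2$, and let $t>0$
be its rank. Let $E'\subset V$ be the preimage of $F_1$. It has slope
at least $-n$, and the quotient $F'=V/E'$ has width less than $2$.

We have $\Hom(E,V(-2))=0$ by (3.3), and $\Hom(F_1,V(-2))=0$ by
comparison of slopes. Hence $\Hom(E',V(-2))=0$. This shows that $E'$ is
prioritary and, by (3.2)(ii), that $\Ext^1(E',F')=0$.

Let $G$ be the last Harder--Narasimhan factor of $F'$; it has slope
$m$. Applying (3.2)(i) to the kernel of $F'\to G$ we find
$\Ext^1(E',G)=0$, so $\chi(E',G)\ge 0$. As $\Delta(G)\ge 0$, formula
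(2.1) gives
\[
\Delta(E')\le P(m-\mu(E')).
\]
Notice that $m-\mu(E')\ge 0$. Put $j=\lceil m\rceil$. The bundle
$(E')^*(j)$ is prioritary, of rank greater than $t$, and has
nonnegative slope and Euler characteristic. By (2.3)(iii) the general
sheaf of its class contains $\O(-1)^t$. By (2.4), the bundle $(E')^*$
has a subsheaf of rank $t$ and degree $-t(j+1)$. The annihilator of
this subsheaf in $E'$ has the same rank as $E$ and has degree at least
\[
d(E')-t(j+1)\ >\ d(E')-t(m+2)\ \ge\ d(E')-d(F_1)\ =\ d(E).
\]
This contradicts the maximality of $E$. So $F$ has width less than $2$.
The vanishing now follows from (3.2) and (3.3). Q.e.d.

\head{(3.5) Claim:} \emph{Every nonzero subsheaf of $V$ of rank at most
$r/2$ has slope at most $\mu-\rho$.}

\pf Among these subsheaves we choose a saturated one, $E$, of largest
slope. It is maximal and semistable. By (3.4) we have
$\chi(E,V/E)\ge 0$. Since $\Delta(E)\ge 0$ and $2r(E)\le r$, formula
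(3.1) yields $P(\mu-\mu(E))>\Delta$. As $\mu-\mu(E)\ge 0$, we get
$\mu-\mu(E)\ge\rho$. Q.e.d.

\head{(3.6) Theorem:} \emph{Let $E$ be a maximal subsheaf, of any rank,
of the general bundle $V$. Then $E$ and $F=V/E$ have width less than
$2$, and
\[
\Ext^1(E,F)=\Ext^2(E,F)=0.
\]
The quotient scheme of $V$ is smooth of dimension $\chi(E,F)$ at the
point given by $F$.}

\pf Assume first that $r(E)\le r/2$. Let $E/E_1$ be the last
Harder--Narasimhan factor of $E$ and let $t$ be its rank. As
$(V/E_1)(n)$ is globally generated, $V/E_1$ contains $\O(-n)^t$. The
preimage of this sheaf in $V$ has the same rank as $E$, so maximality
forces $\mu(E/E_1)\ge -n$. Together with (3.5) this gives
\[
\tag{3.7}
\mu-\rho-2\ <\ -n\ \le\ \mu_{\min}(E)\ \le\ \mu_{\max}(E)\ \le\ \mu-\rho .
\]
Thus $E$ has width less than $2$, and (3.4) applies.

If $r(E)>r/2$, we apply the first case to $E^{\perp}\subset V^*$. It
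shows that $V^*/E^{\perp}$ has width less than $2$. Hence so has $E$,
and again (3.4) applies. The last assertion follows from
\cite[2.2.8]{hl}. Q.e.d.


\section{Admissible Decompositions}

We now express the vanishing of $\Ext^1$ numerically. Recall that an
\emph{exceptional} bundle is a stable bundle $X$ with $\Ext^1(X,X)=0$.
It satisfies $0\le\Delta(X)<1/2$. Dr\'ezet and Le Potier \cite{dlp}
listed these bundles. They also defined an explicit function $\delta$,
with values at most $1$, such that a class carries non-exceptional
stable sheaves precisely if $\Delta\ge\delta(\mu)$. The general sheaves
of the other prioritary classes were found by Dr\'ezet
\cite{drezet-prior}. We use his result in the following form.

\head{(4.1) Theorem:} \emph{Let $e$ be a prioritary class. The general
sheaf of class $2e$ is a direct sum of stable bundles, at most one of
which is not exceptional.}

\medskip
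The factor $2$ serves only to avoid rank one and the twists of the case
$c_1=0$, $c_2=1$. We call the classes of the summands the
\emph{constituents} of $e$. They are computed explicitly in
\cite{drezet-prior}. If $\Delta(e)\ge\delta(\mu(e))$, in particular if
$\Delta(e)\ge 1$, then the only constituent is $2e$. By (2.3)(i) the
slopes of the constituents lie between $\lfloor\mu(e)\rfloor$ and
$\lceil\mu(e)\rceil$.

Let $b$ be the class of a non-exceptional stable bundle. We denote by
$X_b$ the exceptional bundle of largest slope such that $\chi(Y,b)>0$
for all exceptional $Y$ with $\mu(Y)<\mu(X_b)$. In the terminology of
\cite{chk}, it is the dual of the primary corresponding exceptional
bundle of $b$.

\head{(4.2) Definition:} Let $a,b$ be classes of stable bundles. The
pair $(a,b)$ is \emph{special} if neither class is exceptional and the
integer $m=\chi(X_b,b)$ satisfies
\[
0<m\,r(X_b)<r(b),\qquad 0\le\chi(a,b)<m\,\chi(a,X_b).
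\]
The pair is \emph{regular} if $\chi(a,b)\ge 0$ and it is not special.

\medskip
The next statement is contained in theorems 1.2 and 1.6 of \cite{chk}.

\head{(4.3) Theorem:} \emph{Let $a,b$ be classes of stable bundles with
$\mu(b)-\mu(a)>-3$, and let $N$ be sufficiently divisible. General
bundles $A,B$ of classes $Na,b$ satisfy $\Ext^1(A,B)=0$ if and only if
$(a,b)$ is regular.}

\head{(4.4) Definition:} A decomposition $v=e+f$ is \emph{admissible}
if $e$ and $f$ are prioritary, $\mu(e)\le\mu(f)$, and $(a,b)$ is
regular for all constituents $a$ of $e$ and $b$ of $f$.

\medskip
Summing over the constituents we see that $\chi(e,f)\ge 0$ for an
admissible decomposition.

\head{(4.5) Lemma:} \emph{Let $v=e+f$ with $e,f$ prioritary and
$\mu(e)\le\mu(f)$.
\begin{enumerate}
\item[(i)] If $\Ext^1(E,F)=0$ for some prioritary sheaves of classes
$e,f$, then the decomposition is admissible.
\item[(ii)] If the decomposition is admissible, then there is $N\ge 1$
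such that $\Ext^1(E,F)=0$ for general sheaves of classes $Ne,Nf$.
\end{enumerate}}

\pf Constituents $a$ of $e$ and $b$ of $f$ satisfy
$\mu(b)-\mu(a)\ge -1$, so (4.3) applies to them.

In (i) we have $\Ext^1(E^2,F^2)=0$. By semicontinuity the same holds
for general sheaves of classes $2e,2f$, hence for their stable summands
$A,B$, hence for $A^N,B$. Using semicontinuity again, we conclude by
(4.3).

For (ii), write $2e=\sum a_i$ and $2f=\sum b_j$ as in (4.1). For
suitable $M$, general bundles $A_i,B_j$ of classes $Ma_i,b_j$ satisfy
$\Ext^1(A_i,B_j)=0$. The bundles $\bigoplus A_i$ and
$(\bigoplus B_j)^M$ have width at most $1$, so they are prioritary.
We take $N=2M$. Q.e.d.


\section{General Morphisms of Modules}

To remove the factor $N$ from (4.5)(ii) we will use the proposition
below. For quivers without relations it follows from Schofield's
formula for generic extension groups \cite{schofield}, see also
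\cite{dw}. The proof follows his idea of examining the kernel and
cokernel of a general morphism.

Let $\Lambda$ be a finite-dimensional algebra of global dimension at
most $2$. Quotients of modules of injective dimension at most $1$ have
again injective dimension at most $1$. The scheme of modules with a
given dimension vector is smooth at $A$ whenever $\Ext^2(A,A)=0$.

\head{(5.1) Proposition:} \emph{Let $\mathcal X$ and $\mathcal Y$ be
irreducible open subsets of schemes of $\Lambda$-modules. Assume that
the modules in $\mathcal X$ have projective and injective dimension at
most $1$, and that those in $\mathcal Y$ have injective dimension at
most $1$. Let $(A,B)\in\mathcal X\times\mathcal Y$ be general and let
$N\ge 1$. Then
\[
\ext^1(A',B')\ge N^2\ext^1(A,B)
\]
for all $(A',B')$ in a neighbourhood of $(A^N,B^N)$.}

\pf Over the open subset of $\mathcal X\times\mathcal Y$ where
$\dim\Hom(A,B)$ is minimal, the scheme of triples
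$(A,B,\varphi:A\to B)$ is a vector bundle. We choose a triple for which
the rank of $\varphi$ is largest, and we denote by $K,I,C$ the kernel,
image and cokernel of $\varphi$. The rank is constant near this point,
and the scheme of triples is smooth. Therefore:
\begin{enumerate}
\item[(a)] $\varphi$ extends along all first order deformations of
$A$ and $B$;
\item[(b)] the kernel and image of any such extension are flat
deformations of $K$ and $I$.
\end{enumerate}
It follows that the composite maps
\begin{gather*}
\Ext^1(A,A)\lra\Ext^1(A,I)\lra\Ext^1(K,I),\\
\Ext^1(B,B)\lra\Ext^1(I,B)\lra\Ext^1(I,C)
\end{gather*}
are zero. All four arrows are surjective, because $\Ext^2(A,K)$,
$\Ext^2(C,B)$ and $\Ext^2(I,I)$ vanish. For the last group we use that
$I$ is a quotient of $A$. Thus
\[
\tag{5.2}
\Ext^1(K,I)=\Ext^1(I,C)=0.
\]

We claim that $\Hom(K,C)=0$. By (5.2) a morphism $K\to C$ extends to
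some $\psi:A\to C$. Pulling back $0\to I\to B\to C\to 0$ by $\psi$ we
get a class in $\Ext^1(A,I)$, which we lift to $\Ext^1(A,A)$. This
gives a deformation $\tilde A$ of $A$ over $\C[\varepsilon]$, together
with a morphism $\theta:\tilde A\to B$. The morphism $\theta$ equals
$\varphi$ on $\varepsilon\tilde A=A$ and induces $\psi$ on the
quotients. The map
\[
\tilde\varphi:\tilde A\lra B\otimes\C[\varepsilon],\qquad
\tilde\varphi(y)=\theta(\varepsilon y)+\varepsilon\,\theta(y),
\]
is $\C[\varepsilon]$-linear and extends $\varphi$. By (b), every
element of $K$ lifts to some $y$ with $\tilde\varphi(y)=0$. Then
$\theta(y)=0$. So $\psi$ vanishes on $K$, which proves the claim.

By (a), composition with $\varphi$ annihilates $\Ext^1(A,A)$. Hence
$\Ext^1(A,I)\to\Ext^1(A,B)$ is zero. Using (5.2) and
$\Ext^2(A,I)=\Ext^2(I,C)=0$ we obtain
\[
\Ext^1(A,B)\simeq\Ext^1(A,C)\simeq\Ext^1(K,C).
\]
As $\Hom(K,C)=\Ext^2(K,C)=0$, we have $\ext^1(A,B)=-\chi(K,C)$.

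By (5.2) there is no obstruction to extending $K^N\subset A^N$ or
$I^N\subset B^N$ along deformations. So all $A'$ near $A^N$ have a
submodule $K'$ with the dimension vector of $K^N$, and all $B'$ near
$B^N$ have a quotient $C'$ with the dimension vector of $C^N$. We may
assume that $A'$ has projective dimension at most $1$ and that $B'$ has
injective dimension at most $1$. Then $\Ext^1(A',B')$ surjects onto
$\Ext^1(K',C')$, whose dimension is at least
$-\chi(K',C')=-N^2\chi(K,C)$. Q.e.d.


\section{Existence of Subsheaves}

We say that a decomposition $v=e+f$ into prioritary classes of rank at
least $2$ is \emph{normalized} if
\[
-1<\mu(e)\le 0,\qquad \mu(e)\le\mu(f),\qquad
\chi(e,f)\ge 0,\qquad \chi(e,\O)\ge 0.
\]
A prioritary class $e$ of rank $s$ with $-1<\mu(e)\le 0$ has the form
\[
e=(s-p)[\O]+p[\O(-1)]-cx,\qquad 0\le p<s,\quad c\ge 0,
\]
and we have
\[
\tag{6.1}
\chi(e,\O)=s+2p-c,\qquad
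\chi(e,f)=(s-p)\chi(f)+p\,\chi(f(1))-c\,r(f).
\]
In the next three claims the decomposition is normalized and $E$ is a
general bundle of class $e$. Lemma (2.3), applied to $E$ and $E^*$,
gives
\[
\tag{6.2}
H^0(E(-1))=0,\qquad \Ext^1(E,\O(j))=0\quad\text{for } j\ge 0.
\]
By Serre duality we also have $\Ext^2(E,\O(j))=0$ for $j\ge -2$.

The first claim is a standard deformation argument, compare
\cite[lemma 2.1]{gl}.

\head{(6.3) Claim:} \emph{Assume that $\chi(f(-1))\le 0$ and that
$\Ext^1(E,F)=0$ for general $F$ of class $f$. Then $V$ has a subsheaf
of class $e$.}

\pf We first check that $E\oplus F$ is prioritary. From (2.3)(i) we
get $\Hom(F,E(-2))=0$. From (2.3)(ii) we get $H^0(F(-1))=0$. Let
$E_0\subset\O^{s-p}\oplus\O(-1)^p$ be a subsheaf of colength $c$. As
$F$ is locally free,
\[
\Hom(E_0,F(-2))=H^0(F(-2))^{s-p}\oplus H^0(F(-1))^p=0.
\]
By semicontinuity, $\Hom(E,F(-2))=0$.

Since $\Ext^1(E,F)=0$, the relative quotient scheme over a versal
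deformation of $E\oplus F$ is smooth over the base at the point
$E\oplus F\to F$. Its image contains a nonempty open set, and we
conclude by (2.2). Q.e.d.

\head{(6.4) Claim:} \emph{Assume that $\chi(f)\ge 0\ge\chi(f(-1))$.
Then $\Ext^1(E,F)=0$ for general $F$ of class $f$ in each of the
following cases:
\begin{enumerate}
\item[(i)] the decomposition is admissible;
\item[(ii)] $\chi(e,\O)=0$;
\item[(iii)] $\chi(f(-1))=0$ and $\mu(f)\ge 0$.
\end{enumerate}}

\pf We have $f=m[\O]+b[\O(-1)]-a[\O(-2)]$ with $m=\chi(f)\ge 0$,
$a=-\chi(f(-1))\ge 0$ and $b=2a-d(f)$. Put $b_{\pm}=\max(0,\pm b)$.
As $r(f)\ge 2$, a general matrix of forms gives an exact sequence
\[
0\lra\O(-2)^a\oplus\O(-1)^{b_-}\lra\O(-1)^{b_+}\oplus\O^m\lra F\lra 0
\]
with $F$ locally free. This bundle is prioritary, because $F(1)$ is
globally generated and $H^0(F(-1))=0$. So it suffices to prove the
vanishing for this $F$. If $b\le 0$, it follows at once from (6.2).
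This covers case (iii). Assume from now on that $b>0$.

For a sheaf $G$ let $LG$ be the cone of the evaluation map
$R\Gamma(G)\otimes\O\to G$. We have $R\Gamma(LG)=0$, hence
$\Ext^i(G',LG)=\Ext^i(LG',LG)$ for every $G'$. If
\[
\tag{*}
H^i(G(-1))=H^i(G\otimes\Omega^1(1))=0\quad\text{for } i\neq 1,
\]
then Beilinson's theorem \cite{beilinson} identifies $LG$ with a
complex
\[
H^1(G(-1))\otimes\O(-2)\lra H^1(G\otimes\Omega^1(1))\otimes\O(-1)
\]
in degrees $-1,0$. Such a complex is a representation of the Kronecker
quiver with three arrows, and the $\Ext$ groups of two such complexes
are those of the representations.

By construction, $F$ satisfies (*) and $LF$ is a general representation
of dimension $(a,b)$. By (2.3)(i), $E$ satisfies (*), and $LE$ has
dimension $(c,2c+p)$. The representation $LE$ is general, too. Indeed,
the tangent map $\Ext^1(E,E)\to\Ext^1(LE,LE)$ has cokernel contained in
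\[
H^0(E)\otimes\Ext^2(E,\O)\ \oplus\ H^1(E)\otimes\Ext^1(E,\O)=0.
\]
Since $F$ has no higher cohomology, (6.2) gives
\[
\tag{**}
\Ext^1(E,F)\simeq\Ext^1(LE,LF).
\]

In case (i) we take $N$ as in (4.5)(ii). Conditions (*) and (**) hold
equally for general bundles of classes $Ne,Nf$. Hence $\Ext^1$ vanishes
for general representations of dimensions $N(c,2c+p)$ and $N(a,b)$.
From (5.1) we get $\Ext^1(LE,LF)=0$.

In case (ii) we have $c=s+2p$, so the ratio $q=(2c+p)/c$ lies between
$2$ and $7/3$. Thus $q^2-3q+1<0$, and the general representation $LE$
is semistable, see \cite{drezet-1987}. For two general Kronecker
representations, one of which is semistable, either $\Hom$ or $\Ext^1$
vanishes \cite[theorem 1.7]{chk}. Here
$\chi(LE,LF)=\chi(e,f)-m\,\chi(e,\O)\ge 0$, so $\Ext^1(LE,LF)=0$.
Q.e.d.

\head{(6.5) Claim:} \emph{Assume that $\chi(f)<0$, and that either the
decomposition is admissible or $\chi(e,\O)=0$. Then $\Ext^1(E,F)=0$
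for general $F$ of class $f$.}

\pf From (6.1) and $\chi(e,f)\ge 0$ we get $\chi(f(1))>0$. Thus
\[
0<P(\mu(f))<\Delta(f)<P(\mu(f)+1).
\]
We first show that the decomposition is also admissible when
$\chi(e,\O)=0$. In this case $\Delta(e)=P(-\mu(e))\ge 1$. The
inequality $\chi(e,f)\ge 0$ gives $P(\mu(f)-\mu(e))>P(-\mu(e))$, so
$\mu(f)>0$ and $\Delta(f)>1$. The only constituents are therefore $2e$
and $2f$. Put $X=X_{2f}$. As $\chi(\O,f)<0$, we have $\mu(X)\le 0$. An
exceptional bundle $Y$ of slope less than $-2$ satisfies
\[
P(\mu(f)-\mu(Y))-\Delta(Y)>P(\mu(f)+2)-\tfrac12>\Delta(f),
\]
so $\mu(X)\ge -2$. It follows that
$P(\mu(X)-\mu(e))\le P(-\mu(e))=\Delta(e)$, whence $\chi(e,X)\le 0$.
The pair $(2e,2f)$ is not special, as required.

Next we notice that $\chi(e)\le 0$. Otherwise one of the stable
summands in (4.1) would have a nonzero section. Having slope at most
$0$, it would be $\O$, and admissibility would give $\chi(f)\ge 0$.

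Consider the tilting bundle $\mathcal T=\O\oplus T_{\P^2}(-1)\oplus\O(1)$.
Its endomorphism algebra $\Lambda$ has global dimension $2$, and
$\Phi=R\!\Hom(\mathcal T,-)[1]$ is an equivalence of derived categories
\cite{beilinson}. Under $\Phi$ the $\Lambda$-modules correspond to
the complexes
\[
M_0\otimes\O(-2)\lra M_1\otimes\O(-1)\lra M_2\otimes\O
\]
in degrees $-1,0,1$. The indecomposable projective modules correspond
to the summands of $\mathcal T[-1]$, and the indecomposable injective
ones to the summands of $\mathcal T(-3)[1]$.

Let $G$ be $E$ or a general $F$. By (2.3) we have $H^0(G)=0$ and
$\mu_{\min}(G)\ge -1$. Hence $\Ext^i(\mathcal T,G)=0$ for $i\neq 1$,
and $\Phi(G)$ is a module. Moreover $\chi(G(2))\ge 0$. For $F$ this
follows from $\chi(f(1))>0$, and for $E$ from
$\Delta(e)\le P(-\mu(e))\le P(\mu(e)+2)$. By (2.3)(iii) and the Euler
sequence,
\[
\Ext^1(\mathcal T(-3),G)
=H^1(G(3))\oplus H^1(G\otimes T_{\P^2}(1))\oplus H^1(G(2))=0.
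\]
So $\Ext^2(J,\Phi(G))=0$ for all injective modules $J$. As the global
dimension is $2$, the module $\Phi(G)$ has injective dimension at most
$1$. In the same way (6.2) and the Euler sequence give
$\Ext^1(E,\mathcal T)=0$, so $\Phi(E)$ has projective dimension at most
$1$.

The modules near $\Phi(E)$ and $\Phi(F)$ correspond to monads whose
cohomology bundles are prioritary. We apply (5.1) to these
neighbourhoods. If $\Ext^1$ were nonzero for general bundles of classes
$e,f$, then for every $N$ it would be nonzero on a nonempty open set of
pairs of prioritary sheaves of classes $Ne,Nf$. This contradicts
(4.5)(ii). Q.e.d.

\head{(6.6) Proposition:} \emph{Let $v=e+f$ be admissible, with
$s=r(e)\le r/2$. Then $V$ has a subsheaf of class $e+jx$ for some
$j\ge 0$.}

\pf After twisting we may assume that $-1<\mu(e)\le 0$. We define $p$
and $c$ as above. If $c>0$, we can replace $(e,f)$ by $(e+x,f-x)$.
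We call this a \emph{transfer}. Both classes remain prioritary, and
ranks and degrees do not change. A transfer raises $\chi(e,\O)$ by $1$,
lowers each $\chi(f(i))$ by $1$, and raises $\chi(e,f)$ by
$r-2s\ge 0$.

If $s=1$, we transfer until $e=[\O]$. Then $\chi(v)=\chi(e,f)+1>0$ and
$\mu\ge 0$, so $V$ has a nonzero section.

Let $s\ge 2$. If $\chi(e,\O)<0$, we transfer until $\chi(e,\O)=0$,
which is possible by (6.1). The decomposition is now normalized, and
either it is admissible or $\chi(e,\O)=0$. If $\chi(f(-1))\le 0$, then
(6.4) or (6.5) applies, and (6.3) finishes the proof.

Assume that $\chi(f(-1))>0$. Then $\mu(f)>0$, because a prioritary
class $w$ with $-1<\mu(w)\le 0$ has $\chi(w(-1))\le 0$. We continue to
transfer until $\chi(f(-1))=0$ or $c=0$. In the first event we apply
(6.4)(iii) and (6.3). Otherwise $c=0$ and
$\chi(v(-1))=\chi(f(-1))>0$. Since $\mu>-1$ and $\Delta\ge 0$, this
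forces $\mu>0$. By (2.3)(iii) the bundle $V$ is globally generated, so
it contains $\O^{s-p}\oplus\O(-1)^p$. Q.e.d.


\section{Computation of Segre Invariants}

\head{(7.1) Theorem:} \emph{Let $v$ be the class of a semistable sheaf
of rank $r\ge 2$ on $\P^2$ and let $1\le s\le r/2$. Then
\begin{gather*}
d_s(v)=\max\{\,d(e)\ :\ v=e+f\text{ is admissible},\ r(e)=s\,\},\\
d_{r-s}(v)=d(v)+d_s(v^*).
\end{gather*}
For every $0<k<r$, each semistable sheaf of class $v$ has a subsheaf of
rank $k$ and degree $d_k(v)$, and the general one has none of rank $k$
and larger degree.}

\pf Let $E\subset V$ be maximal of rank $s$. By (3.6) the sheaves $E$
and $V/E$ are prioritary and $\Ext^1(E,V/E)=0$. As $V$ is semistable,
$\mu(E)\le\mu(V/E)$. By (4.5)(i) their classes form an admissible
decomposition. Conversely, (6.6) shows that $d(e)\le d_s(v)$ for every
admissible decomposition with $r(e)=s$. This proves the first formula.
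The second one is (2.6). The last assertion follows from (2.4), since
only finitely many classes of maximal subsheaves occur in a bounded
family. Q.e.d.

\medskip
The same proof gives a little more for $s\le r/2$. The least
discriminant of a maximal subsheaf of $V$ of rank $s$ equals the least
$\Delta(e)$ among the admissible decompositions attaining the maximum.
This is the general value of the refined invariant introduced in
\cite{gl}.

\head{(7.2) Corollary:} \emph{For $0<s<r$ we have}
\[
r\min(s,r-s)\,\rho\ \le\ S_s(v)\ <\ r\min(s,r-s)\,(\rho+2).
\]

\pf For $s\le r/2$ this follows from (3.7). For $s>r/2$ we use (2.6).
Q.e.d.

\medskip
Thus at most $2s$ degrees have to be tested in (7.1). For each of them
there are only finitely many $e$ such that both $e$ and $v-e$ are
prioritary.

\head{(7.3) Example:} Let $r=6$, $c_1=0$, $c_2=20$. Then $\Delta=10/3$
and $\rho>1$, so (3.5) gives $d_1\le -2$, $d_2\le -3$, $d_3\le -4$.
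For the three classes $e$ in the table from the introduction,
$\chi(e,f)$ is computed by (3.1), and in each case $\Delta(f)>1$. The
first two classes are exceptional, so their decompositions are
admissible.

The third class lies on the curve $\Delta=\delta(\mu)$, and $f$ has
slope $4/3$ and discriminant $71/9$. An exceptional bundle $Y$ of slope
less than $-1$ has slope less than $-4/3$, see \cite{dlp}. As
$P(8/3)=77/9$, it satisfies $\chi(Y,f)>0$. On the other hand
$\chi(\O(-1),f)=-2$. So $X_{2f}=\O(-1)$ and the pair $(2e,2f)$ is not
special. We obtain
\[
(d_1,\dots,d_5)=(-2,-3,-4,-3,-2).
\]
For $s=3$ the right-hand side of (3.1) does not involve $\Delta(e)$.
By (3.6), the maximal subsheaves of rank $3$ of $V$ form a smooth
projective curve, possibly disconnected.

\head{(7.4) Example:} Admissibility cannot be replaced by the
inequality $\chi(e,f)\ge 0$, which suffices on curves. Let $r=6$,
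$c_1=0$, $c_2=24$. The prioritary classes of rank $2$ and degree $-3$
are
\[
e=[\O(-1)]+[\O(-2)]-cx,\qquad c\ge 0,
\]
and (3.1) gives $\chi(e,f)=1-2c$. For $c=0$ the expected dimension is
positive. However, $\O(-1)$ is then a constituent of $e$ and
$\chi(\O(-1),f)=-7$, so the decomposition is not admissible. The
decomposition with $e=2[\O(-2)]$ is admissible, because $\Delta(f)>1$
and $\chi(\O(-2),f)=10$. Hence $d_2(v)=-4$.


\end{document}
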